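\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\Sl{\operatorname{Sl}}
\def\dist{\operatorname{dist}}
\def\symdif{\,\triangle\,}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Near-Minimizers of Affine Quermassintegrals]
{Near-Minimizers of Affine Quermassintegrals of Intermediate Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An inequality conjectured by Lutwak, and proved by Milman and Yehudayoff,
asserts that ellipsoids minimize the $k$-th affine quermassintegral among
convex bodies of given volume in $\R^d$. We prove stability estimates of optimal
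order for $d\ge4$ and all $k$, including the range $2\le k\le d-2$.
The deficit is comparable to the least deficit in Urysohn's inequality over all
affine images of the body. We find the best constant in a related comparison near
ellipsoids, and show that Lutwak's conjectured inequality between the orders $k<m$
holds there whenever $(k+2)(m+2)>d+2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^d$ be a convex body, that is, a compact convex set with nonempty
interior. For $1\le k\le d$ let $G(d,k)$ be the Grassmannian of $k$-dimensional
subspaces $F$ of $\R^d$, with invariant probability measure $dF$.
Let $|P_FK|$ be the $k$-dimensional measure of the orthogonal projection of $K$
onto $F$, and let $\omega_k$ be the volume of the unit ball of $\R^k$.
This paper concerns the functionals
\begin{equation*}
\phi_k(K)=\Big(\int_{G(d,k)}\big(\omega_k^{-1}|P_FK|\big)^{-d}\,dF\Big)^{-1/(kd)}.
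\end{equation*}
Up to a constant factor, $\phi_k(K)^k$ is the $k$-th affine quermassintegral of
Lutwak \cite{lutwak84}. Our aim is to describe, with estimates of the best possible order,
the bodies of given volume for which $\phi_k$ is nearly minimal.
We assume throughout that $d\ge4$, so that there are orders $k$ with $2\le k\le d-2$.

Let $K^\star$ be the ball centered at the origin with the same volume as $K$.
Confirming a conjecture of Lutwak \cite{lutwak88}, Milman and Yehudayoff \cite{MY}
proved that
\begin{equation}\label{eq:MY}
\phi_k(K)\ge\phi_k(K^\star)\qquad\text{for } 1\le k\le d-1,
\end{equation}
with equality only for ellipsoids. Paouris and Pivovarov \cite{PP} had earlier
obtained \eqref{eq:MY} up to a constant factor.

That all ellipsoids give equality reflects a symmetry discovered by Grinberg
\cite{grinberg}: $\phi_k$ is invariant under volume-preserving affine maps.
A remainder term in \eqref{eq:MY} must respect this symmetry, and there are two customary
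choices. The first is
\[
\dist_1(K)=\inf_E\,|K\symdif E|\,/\,|K|,
\]
where $E$ ranges over ellipsoids with $|E|=|K|$. The second, $\dist_\infty(K)$, is the
infimum of all $\eta\ge0$ such that $E\subset K-z\subset(1+\eta)E$ for some $z\in\R^d$ and
some ellipsoid $E$ centered at $0$. Thus $1+\dist_\infty(K)$ is the Banach--Mazur distance
from $K$ to the ball.

\begin{theorem}[Stability, with optimal exponents]\label{thm:main}
Let $d\ge4$. There exists $c>0$, depending only on $d$, such that for every
$1\le k\le d-1$ and every convex body $K\subset\R^d$,
\begin{align}
\phi_k(K)&\ge\phi_k(K^\star)\big(1+c\dist_1(K)^2\big),\label{eq:main1}\\
\phi_k(K)&\ge\phi_k(K^\star)\big(1+c\dist_\infty(K)^{(d+1)/2}\big).\label{eq:main2}
\end{align}
Neither exponent can be lowered, for any $d$ and $k$.
\end{theorem}

Both inequalities follow from Theorem~\ref{thm:deficit}, which determines the deficit in
\eqref{eq:MY} up to constant factors. Its statement is given in \S\ref{sec:defs}.

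For $k=1$, \eqref{eq:MY} follows from the Blaschke--Santal\'o and Brunn--Minkowski
inequalities, and for $k=d-1$ it is Petty's projection inequality.
Stability estimates for those two affine inequalities, with larger exponents, are due to
B\"or\"oczky \cite{bor10},\cite{bor13} and to Ball and B\"or\"oczky \cite{BB};
see Mar\'in Sola \cite{marin} for recent applications.
Our subject is the range $2\le k\le d-2$, in which we know of no earlier stability estimate
of any order. The two extreme orders are included because the proof does not distinguish them.
For the classical quermassintegrals, which lack affine invariance, stability was studied by
Fuglede \cite{fuglede} and by Groemer and Schneider \cite{GS}.

The plan of the proof comes from the work of Christ and O'Neill \cite{CO} on
Rogers--Brascamp--Lieb--Luttinger functionals, which builds on \cite{christ} and on
Bianchi and Egnell \cite{BE}. A monotone flow of Steiner symmetrizations brings the problem
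close to the extremizers. The affine group is used to remove spherical harmonics of degrees
$1$ and $2$. A second order expansion then leaves a spectral gap to be verified in higher degrees.

In our setting the eigenvalues can be computed, and the difficulty lies in the expansion.
Quermassintegrals involve second derivatives of the support function. These need not be
small for a convex body close to the ball, so a Taylor series cannot simply be truncated.
We show that the Aleksandrov--Fenchel inequality nevertheless gives a one-sided
expansion, with the exact coefficient in any fixed finite range of degrees. This suffices, because
the opposing term is negligible in high degrees.

The constant $c$ produced by the proof is computable. Its optimal dependence on $d$ is
not determined here.

\section{Definitions and two further theorems}\label{sec:defs}

$B$ is the closed unit ball, $\sigma$ is the invariant probability measure on $S^{d-1}$,
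and $h_K$ is the support function of $K$. An unadorned norm $\norm{\cdot}$ of a function on
$S^{d-1}$ or $G(d,k)$ is its $L^2$ norm. The orthogonal projection onto the space $\cH_\nu$ of
spherical harmonics of degree $\nu$ is written $\pi_\nu$, and
\[\beta_\nu=(\nu-1)(\nu+d-1).\]
Constants $c,C$ and those implicit in $O(\cdot)$ depend only on $d$, unless a subscript indicates otherwise.

\begin{notation}[Classical quermassintegrals]
For $1\le k\le d$,
\[
w_k(K)=\Big(\int_{G(d,k)}\omega_k^{-1}|P_FK|\,dF\Big)^{1/k}.
\]
\end{notation}

Thus $w_1(K)=\int h_K\,d\sigma$, while $w_d(K)=\phi_d(K)=\phi_k(K^\star)$ is the radius of $K^\star$.
Jensen's inequality gives $\phi_k\le w_k$. The Aleksandrov--Fenchel inequality gives
$w_1\ge\dots\ge w_d$, and $w_1\ge w_d$ is Urysohn's inequality.

\begin{definition}[Deficits]
For $1\le k<m\le d$,
\[
\delta_k(K)=\log\frac{\phi_k(K)}{\phi_k(K^\star)},\qquad
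\Delta_{k,m}(K)=\inf_{A\in\Sl(d)}\log\frac{w_k(AK)}{w_m(AK)},\qquad \Delta=\Delta_{1,d}.
\]
\end{definition}

These quantities are invariant under all invertible affine maps.
If $K\subset K'\subset\lambda K$ then $|\Delta(K)-\Delta(K')|\le\log\lambda$.
Hence $\Delta$ is continuous in the Hausdorff metric, and $\Delta\le\log(1+\dist_\infty)$.
By John's theorem $\dist_\infty\le d-1$. Since $\phi_k(K)=\phi_k(AK)\le w_k(AK)$,
\begin{equation}\label{eq:easy}
\delta_k\le\Delta_{k,d}\le\Delta\le\log d.
\end{equation}

\begin{theorem}[Size of the deficit]\label{thm:deficit}
Let $d\ge4$. There exists $c>0$ such that for every $1\le k\le d-1$ and every convex body
$K\subset\R^d$,
\[c\,\Delta(K)\le\delta_k(K)\le\Delta(K).\]
\end{theorem}

In particular $\delta_1,\dots,\delta_{d-1}$ are mutually comparable.

Lutwak \cite{lutwak88} conjectured more generally that $\phi_k\ge\phi_m$ whenever $k<m$.
Chen, Li, Xi, and Xu \cite{CLXX} disproved this for $(k+2)(m+2)<d+2$,
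by computing the second variation at the ball along a harmonic of degree four.
That computation reappears in \S\ref{sec:opt}.
The next theorem shows that on the other side of this threshold there are no counterexamples, smooth or not,
near the ellipsoids.

\begin{theorem}[Best constant near ellipsoids]\label{thm:local}
Let $d\ge4$ and $1\le k<m\le d$. Suppose that $(k+2)(m+2)>d+2$, and set
\begin{equation}\label{eq:kappa}
\kappa=\frac{d+4}{d+3}\Big(1-\frac{d+2}{(k+2)(m+2)}\Big).
\end{equation}
For each $\eta\in(0,\kappa)$ there exists $\Delta_0>0$ such that every convex body with
$\Delta(K)\le\Delta_0$ satisfies
\begin{equation}\label{eq:local}
\log\frac{\phi_k(K)}{\phi_m(K)}\ge(\kappa-\eta)\,\Delta_{k,m}(K).
\end{equation}
For such bodies $\phi_k(K)\ge\phi_m(K)$, with equality only for ellipsoids.
The statement becomes false if $\kappa$ is replaced by a larger number.
\end{theorem}

For $m=d$ the hypothesis always holds, and
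$\kappa=\frac{(k+1)(d+4)}{(k+2)(d+3)}>\frac23$.
By \eqref{eq:easy}, the ratio $\delta_k/\Delta_{k,d}$ therefore lies between $\frac23$ and $1$
near the ellipsoids. We leave open the borderline case $(k+2)(m+2)=d+2$.

\section{A family of quadratic forms}\label{sec:forms}

Let $V$ denote mixed volume, scaled so that $V(B,\dots,B)=1$.
We identify bodies with their support functions, so that $B$ is the constant function $1$, and we
extend $V$ multilinearly to differences of support functions.
$K[n]$ stands for $n$ copies of $K$.
The following facts can be found in \cite{schneider} and \cite{groemer}.

$V$ is symmetric, and is monotone in each body. Kubota's formula states that
\[v_n:=V(K[n],B[d-n])=w_n(K)^n\qquad(1\le n\le d),\]
and we put $v_0=1$. For differences $f,g$ of support functions,
\begin{equation}\label{eq:V2}
V(f,B[d-1])=\int f\,d\sigma,\qquad
V(f,g,B[d-2])=\int\Big(fg-\frac{\nabla f\cdot\nabla g}{d-1}\Big)d\sigma,
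\end{equation}
where $\nabla$ is the spherical gradient.
For any $(d-2)$-tuple $\cC$ of convex bodies and any convex bodies $L,L'$,
the Aleksandrov--Fenchel inequality states that $V(L,L',\cC)^2\ge V(L,L,\cC)V(L',L',\cC)$.
Finally, there exists $c_0>0$ such that whenever $\norm{u}_{C^2}\le c_0$, the function $1+u$ is the
support function of a body lying between $\frac12B$ and $2B$.

\begin{definition}
$K$ is \emph{normalized} if $\int h_K\,d\sigma=1$ and $\pi_1h_K=0$. For normalized $K$, write
\[h_K=1+\psi,\qquad \eps=\norm{\psi}_\infty,\qquad
\gamma_j=\log\frac{v_j^2}{v_{j-1}v_{j+1}}\quad(1\le j\le d-1),\]
and for $2\le m\le d$ let $U_m=\gamma_1+\dots+\gamma_{m-1}$.
\end{definition}

Any body can be normalized by a translation and a dilation. Each $\gamma_j$ is nonnegative, by
the Aleksandrov--Fenchel inequality. For the rest of this section $K$ is normalized, $1\le k<m\le d$,
and $U=U_m$.

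\begin{notation}[The forms $Q_j$]
For a $(d-2)$-tuple $\cC$ of convex bodies,
\[
Q_\cC(f,g)=\frac{V(f,1,\cC)\,V(g,1,\cC)}{V(1,1,\cC)}-V(f,g,\cC).
\]
For $1\le j\le d-1$, $\cC_j=(K[j-1],B[d-1-j])$ and $Q_j=Q_{\cC_j}$.
\end{notation}

Each $Q_\cC$ is positive semidefinite on $\R\psi+C^\infty(S^{d-1})$. Indeed, $Q_\cC(f,f)$ does not change
when a constant is added to $f$, or when $f$ is replaced by $-f$. These operations turn any $f$ in that space
into the support function of a convex body, to which the Aleksandrov--Fenchel inequality applies.
The resulting Cauchy--Schwarz inequality is a familiar tool in stability questions;
see \cite[Chapter 7]{schneider}.

Since $v_0=v_1=1$ and the sequence $(v_n)$ is logarithmically concave, it is nonincreasing. Therefore
\begin{equation}\label{eq:Qgamma}
Q_j(\psi,\psi)=\frac{v_j^2}{v_{j-1}}-v_{j+1}=\frac{v_j^2}{v_{j-1}}\big(1-e^{-\gamma_j}\big)\le\gamma_j.
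\end{equation}
The form $Q_1$ does not depend on $K$. By \eqref{eq:V2},
\begin{equation}\label{eq:Q1}
Q_1(f,g)=\frac1{d-1}\sum_{\nu\ge2}\beta_\nu\langle\pi_\nu f,\pi_\nu g\rangle.
\end{equation}

\begin{lemma}\label{lem:basic}
There are numbers $a_j\in[d^{-2},1]$, with sum $(m-k)/2$, such that
\begin{equation}\label{eq:weights}
\log\frac{w_k(K)}{w_m(K)}=\sum_{j=1}^{m-1}a_j\gamma_j.
\end{equation}
In particular $d^{-2}U\le\log(w_k/w_m)\le U$. Moreover,
\begin{gather}
0\le1-v_n\le dU\qquad\text{for }0\le n\le m,\label{eq:vn}\\
\norm{\psi}^2+\norm{\nabla\psi}^2\le CQ_1(\psi,\psi)\le C\gamma_1\le CU.\label{eq:H1}
\end{gather}
\end{lemma}

\begin{proof}
Summing second differences gives $\log v_n=-\sum_{1\le j<n}(n-j)\gamma_j$. This yields \eqref{eq:vn},
and also \eqref{eq:weights} with $a_j=(1-j/m)-(1-j/k)_+$.
For $j\le k$ we have $a_j=j(m-k)/(km)$, and for $k\le j<m$ we have $a_j=1-j/m$.
The sum of the $a_j$ is $\frac{m-1}2-\frac{k-1}2$.
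Since $\pi_0\psi=\pi_1\psi=0$, \eqref{eq:H1} follows from \eqref{eq:Qgamma} and \eqref{eq:Q1}.
\end{proof}

If $\eps\le\frac12$ then $(1-\eps)B\subset K\subset(1+\eps)B$, so that $v_n\ge2^{-d}$ and $U\le C\eps$.
The next lemma compares $Q_j$ with $Q_1$. No regularity of $K$ is assumed.

\begin{lemma}\label{lem:compare}
Let $\eps\le\frac12$, $1\le j\le m-1$, and $u\in C^\infty(S^{d-1})$. Then
\begin{align}
|Q_j(u,u)-Q_1(u,u)|&\le C\eps\norm{u}_{C^2}^2,\label{eq:uu}\\
|Q_j(\psi,u)-Q_1(\psi,u)|&\le CU\norm{u}_{C^2}.\label{eq:psiu}
\end{align}
\end{lemma}

\begin{proof}
By homogeneity we may take $\norm{u}_{C^2}=c_0$. Writing $u=(1+u)-1$ expresses $Q_j(u,u)$ through a
bounded number of mixed volumes of bodies that lie between $\frac12B$ and $2B$.
By monotonicity, each of these changes by $O(\eps)$ when the copies of $K$ are replaced by $B$.
This proves \eqref{eq:uu}. It also shows that $Q_j(u,u)$ and $V(u,1,\cC_j)$ are $O(1)$.

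Set $y_j=V(\psi,u,\cC_j)$. By \eqref{eq:vn}, $V(\psi,1,\cC_j)=v_j-v_{j-1}=O(U)$. Hence
\begin{equation}\label{eq:yj}
Q_j(\psi,u)=-y_j+O(U).
\end{equation}
Cauchy--Schwarz and \eqref{eq:Qgamma} give $|Q_j(\psi,u)|\le CU^{1/2}$. As $U\le C$, we obtain the
preliminary bound $y_j=O(U^{1/2})$.

Now let $1\le j\le m-2$, and consider the two tuples of convex bodies
\[\cC^\pm=(1\pm u,\,K[j-1],\,B[d-2-j]).\]
By multilinearity, $y_{j+1}-y_j=V(\psi,\psi,u,K[j-1],B[d-2-j])$. Consequently
\begin{align*}
V(\psi,\psi,\cC^\pm)&=(v_{j+1}-2v_j+v_{j-1})\pm(y_{j+1}-y_j),\\
V(\psi,1,\cC^\pm)&=(v_j-v_{j-1})\pm y_j=O(U^{1/2}).
\end{align*}
Since $Q_{\cC^\pm}(\psi,\psi)\ge0$ and $V(1,1,\cC^\pm)\ge2^{-d}$, the second line implies
$V(\psi,\psi,\cC^\pm)\le CU$. The first line and \eqref{eq:vn} then give
$\pm(y_{j+1}-y_j)\le CU$, for both signs.
Thus $y_j=y_1+O(U)$ for all $j\le m-1$, and \eqref{eq:psiu} follows from \eqref{eq:yj}.
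\end{proof}

For $\nu\ge2$ define
\begin{equation}\label{eq:Enu}
E_\nu=\frac{m-k}2\cdot\frac{\beta_\nu}{d-1}\,\norm{\pi_\nu\psi}^2.
\end{equation}
By \eqref{eq:Qgamma} and \eqref{eq:Q1}, $\sum_\nu E_\nu\le dU$.
In low degrees there is a bound with the exact constant.

\begin{proposition}\label{prop:low}
If $\eps\le\frac12$ then for every $M\ge2$,
\[\sum_{\nu=2}^ME_\nu\le\log\frac{w_k(K)}{w_m(K)}+C_M\,\eps U.\]
\end{proposition}

\begin{proof}
Let $p=\sum_{\nu=2}^M\pi_\nu\psi$. This function lies in a fixed finite-dimensional space, so
\[\norm{p}_{C^2}\le C_M\norm{\psi}\le C_M\min(\eps,U^{1/2}).\]
Also $Q_1(\psi,p)=Q_1(p,p)$. For $1\le j\le m-1$, combine \eqref{eq:Qgamma}, the inequality
$Q_j(\psi-p,\psi-p)\ge0$, and Lemma~\ref{lem:compare}:
\[
\gamma_j\ge2Q_j(\psi,p)-Q_j(p,p)\ge Q_1(p,p)-C_M\,\eps U.
\]
Insert these bounds into \eqref{eq:weights}, and use \eqref{eq:Q1}.
\end{proof}

\section{Three reductions}

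\subsection{Reduction to small deficit by a flow}

Given a unit vector $e$, write
\[K=\{y+se:\ y\in P_{e^\perp}K,\ |s-b(y)|\le\ell(y)\}.\]
For $t\in[0,1]$ let $K_t$ be the set obtained by replacing the midpoint function $b$ by $tb$.
Then $K_1=K$, and $K_0$ is the Steiner symmetral of $K$. Each $K_t$ is a convex body of volume $|K|$.
The map $t\mapsto K_t$ is continuous in the Hausdorff metric, because $b$ is bounded.
We use two known facts.
\begin{enumerate}
\item[(i)] For every $K$, $e$, and $1\le k\le d-1$, the function $t\mapsto\phi_k(K_t)$ is nondecreasing on
$[0,1]$. This is the monotonicity theorem of Milman and Yehudayoff \cite{MY} from which
\eqref{eq:MY} is derived.
\item[(ii)] $K^\star$ is a Hausdorff limit of bodies obtained from $K$ by finitely many Steiner
symmetrizations \cite[Chapter 10]{schneider}.
\end{enumerate}

\begin{lemma}\label{lem:flow}
Theorem~\ref{thm:deficit} holds if there exist $c,\Delta_0>0$ such that $\delta_k(K)\ge c\Delta(K)$ whenever
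$\Delta(K)\le\Delta_0$.
\end{lemma}

\begin{proof}
The upper bound is \eqref{eq:easy}. Suppose that $\Delta(K)>\Delta_0$. By (ii), finitely many of the
paths above, each run from $t=1$ to $t=0$, join $K$ to a body with $\Delta<\Delta_0$.
Some body $K'$ along the way has $\Delta(K')=\Delta_0$. By (i) and \eqref{eq:easy},
\[\delta_k(K)\ge\delta_k(K')\ge c\Delta_0\ge\frac{c\Delta_0}{\log d}\,\Delta(K).\qedhere\]
\end{proof}

The lemma also follows from John's theorem, Blaschke's selection theorem, and the cases of equality
in \eqref{eq:MY}, but that argument yields no computable constant.

\subsection{Reduction to uniformly small perturbations}

The following interpolation estimate is of the kind used by Fuglede \cite{fuglede}.

\begin{lemma}\label{lem:sup}
Every normalized body satisfies $\min(\eps^2,\eps^{(d+1)/2})\le C\gamma_1$.
\end{lemma}

\begin{proof}
At almost every $x\in S^{d-1}$, the point $h_K(x)x+\nabla\psi(x)$ belongs to $K\subset(1+\eps)B$.
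If $\eps\le1$ this gives $|\nabla\psi|^2\le(1+\eps)^2-(1-\eps)^2=4\eps$.
If $\eps>1$ it gives $|\nabla\psi|\le2\eps$.
In either case $|\psi|\ge\eps/2$ on a cap of radius $\frac14\min(\eps,1)^{1/2}$.
With $q=2(d-1)/(d-3)$, the Sobolev inequality on $S^{d-1}$ and \eqref{eq:H1} yield
\[c\,\eps^2\min(\eps,1)^{(d-3)/2}\le\norm{\psi}_{L^q}^2\le C\gamma_1.\qedhere\]
\end{proof}

\subsection{Reduction to Radon transforms}

For $F\in G(d,n)$ let $R_n\psi(F)$ be the mean value of $\psi$ over $S^{d-1}\cap F$.
Then $|R_n\psi|\le\eps$, $\norm{R_n\psi}\le\norm{\psi}$, and $\int R_n\psi\,dF=0$.

\begin{proposition}\label{prop:radon}
Let $K$ be normalized, with $\eps\le\frac12$. Let $2\le m\le d$ and $U=U_m$. For $1\le n\le m$,
\[\log\frac{w_n(K)}{\phi_n(K)}=\frac{(d+1)n}2\,\norm{R_n\psi}^2+O(\eps^{1/2}U).\]
\end{proposition}

\begin{proof}
Let $f(F)=\omega_n^{-1}|P_FK|$ and $g=f/v_n-1$. Then $\int g=0$, $g=O(\eps)$, and $1+g\ge3^{-d}$.
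Taylor's formula gives
\begin{equation}\label{eq:taylor}
n\log\frac{w_n}{\phi_n}=\frac1d\log\int(1+g)^{-d}\,dF=\frac{d+1}2\,\norm{g}^2\,(1+O(\eps)).
\end{equation}

The support function of $P_FK$ is the restriction of $h_K$ to $F$. By Urysohn's inequality in $F$,
\[r:=(1+R_n\psi)^n-f\ge0.\]
We have $r=O(\eps)$. By \eqref{eq:vn} and \eqref{eq:H1}, $\int r\le1+C\norm{\psi}^2-v_n\le CU$.
Because $r$ is nonnegative, these two bounds imply $\norm{r}^2\le C\eps U$.

Next, $\norm{(1+R_n\psi)^n-1-nR_n\psi}\le C\eps U^{1/2}$. Also $g-(f-1)=O(U)$ by \eqref{eq:vn}, and
$U\le C(\eps U)^{1/2}$. Altogether
\[\norm{g-nR_n\psi}\le C(\eps U)^{1/2}.\]
Since $\norm{R_n\psi}\le CU^{1/2}$, it follows that
$\norm{g}^2=n^2\norm{R_n\psi}^2+O(\eps^{1/2}U)$. Substitute this into \eqref{eq:taylor}.
\end{proof}

\section{Eigenvalues and balancing}

For $l\ge1$ and real $x\in[1,d]$ define
\[
\mu_l(x)=\frac{d-x}{d-1}\prod_{i=1}^{l-1}\frac{(2i+1)(2i+d-x)}{(2i+d-1)(2i+x)}.
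\]
Every factor lies in $[0,1]$. The singular values of $R_n$ are classical; we include their derivation.

\begin{lemma}\label{lem:eigen}
If $\int\psi\,d\sigma=0$ and $1\le n\le d$, then
$n\norm{R_n\psi}^2=\sum_{l\ge1}\mu_l(n)\norm{\pi_{2l}\psi}^2$.
\end{lemma}

\begin{proof}
Choose $F$ at random, and then $x,y$ independently and uniformly in $S^{d-1}\cap F$.
The expectation of $\psi(x)\psi(y)$ is $\norm{R_n\psi}^2$. The law of $(x,y)$ is $O(d)$-invariant, and
$t=x\cdot y$ is distributed as one coordinate of a uniform point of $S^{n-1}$.
By the Funk--Hecke theorem, $\norm{R_n\psi}^2=\sum_\nu\lambda_\nu\norm{\pi_\nu\psi}^2$. Here $\lambda_\nu$ is the
expectation of $G_\nu(t)$, and $G_\nu$ is the Gegenbauer polynomial of index $\frac d2-1$ with $G_\nu(1)=1$.

For odd $\nu$, $\lambda_\nu=0$. For even degrees,
\[G_{2l}(t)={}_2F_1\big(-l,\,l+\tfrac d2-1;\,\tfrac{d-1}2;\,1-t^2\big),\]
and the expectation of $(1-t^2)^i$ is $(\frac{n-1}2)_i/(\frac n2)_i$, in Pochhammer's notation.
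The Pfaff--Saalsch\"utz identity \cite[\S2.2]{AAR} reads
\[{}_3F_2(-l,a,b;\,c,\,1+a+b-c-l;\,1)=\frac{(c-a)_l(c-b)_l}{(c)_l(c-a-b)_l}.\]
Taking $a=l+\frac d2-1$, $b=\frac{n-1}2$, and $c=\frac{d-1}2$ gives
\[\lambda_{2l}=\frac{(\frac12)_l\,(\frac{d-n}2)_l}{(\frac n2)_l\,(\frac{d-1}2)_l}=\frac{\mu_l(n)}n.\qedhere\]
\end{proof}

Fix $1\le k<m\le d$. Set $\theta_\nu=0$ for odd $\nu$, and
\[\theta_{2l}=\frac{d^2-1}{\beta_{2l}}\cdot\frac{\mu_l(k)-\mu_l(m)}{m-k}.\]
Apply Proposition~\ref{prop:radon} with $n=k$ and with $n=m$, and recall \eqref{eq:Enu}.
For every normalized body with $\eps\le\frac12$ we obtain
\begin{equation}\label{eq:expansion}
\log\frac{\phi_k(K)}{\phi_m(K)}=\log\frac{w_k(K)}{w_m(K)}-\sum_{\nu\ge2}\theta_\nu E_\nu+O(\eps^{1/2}U_m).
\end{equation}

\begin{lemma}\label{lem:gap}
Let $\kappa$ be given by \eqref{eq:kappa}. Then $\theta_2=1$, $\theta_4=1-\kappa$, and
\[0\le\theta_\nu\le\min(\theta_4,\,C\nu^{-2})\qquad\text{for every }\nu\ge3.\]
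\end{lemma}

\begin{proof}
The value of $\theta_2$ is immediate from $\beta_2=d+1$. For $\theta_4$, use $\beta_4=3(d+3)$ and
\[\frac{d^2-1}3\,\mu_2(x)=\frac{(d+2)(d+4)}{x+2}+x-2d-4\]
to find that
\[\theta_4=\frac1{d+3}\Big(\frac{(d+2)(d+4)}{(k+2)(m+2)}-1\Big)=1-\kappa.\]
The bound $C\nu^{-2}$ holds because $0\le\mu_l\le1$.

For $1\le x<d$ we have $-\mu_l'=\mu_l\cdot(S_l+T_l)\ge0$, where
\[S_l=\sum_{i=0}^{l-1}\frac1{2i+d-x},\qquad T_l=\sum_{i=1}^{l-1}\frac1{2i+x}.\]
Now $\theta_{2l}/(d^2-1)$ is the mean over $[k,m]$ of $b_l=-\mu_l'/\beta_{2l}$.
So it suffices to show that $b_{l+1}\le b_l$ for $l\ge2$. Directly from the definitions,
\[
\frac{b_{l+1}}{b_l}=\frac{2l+d-x}{2l+d+1}\cdot\frac{2l-1}{2l+x}\cdot\frac{S_{l+1}+T_{l+1}}{S_l+T_l}.
\]
We check that $S_{l+1}/S_l$ and $T_{l+1}/T_l$ are both at most $\frac{2l+x}{2l-1}=1+\frac{x+1}{2l-1}$.

The terms of $S_l$ decrease, so $S_{l+1}/S_l\le1+1/l$, which is enough.
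Since $T_l\ge(l-1)/(2l-2+x)$, the bound for $T_{l+1}/T_l$ follows from
\[\frac{2l-2+x}{(x+1)(2l+x)}\le\frac{l-1}{2l-1}.\]
The left side decreases in $x$. At $x=1$ this inequality is equivalent to $2l\ge3$.
\end{proof}

The equality $\theta_2=1$ is forced by affine invariance, since harmonics of degree two are the
infinitesimal deformations of the ball into ellipsoids. As in \cite{CO}, this component has to be removed.
We call $K$ \emph{balanced} if it is normalized and $\pi_2h_K=0$. The position that achieves this is the minimal mean width
position of Giannopoulos and Milman \cite{GM}.

\begin{lemma}\label{lem:balance}
Every convex body $K$ has a balanced affine image $K'$ such that
\[\log\frac{w_1(K')}{w_d(K')}=\Delta(K).\]
For this image, $U_d\le d^2\Delta(K)$ and $\eps^{(d+1)/2}\le C\Delta(K)$.
\end{lemma}

\begin{proof}
The function $A\mapsto w_1(AK)$ is continuous on $\Sl(d)$, and tends to infinity with the norm of $A$ because $K$
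contains a ball. So it attains its minimum, which we may assume occurs at the identity.
If $X$ is symmetric with trace zero, then $w_1(e^{tX}K)$ is a fixed multiple of
\[\int_{\R^d}h_K(y)\exp\big(-\tfrac12|e^{-tX}y|^2\big)\,dy.\]
Differentiation at $t=0$ shows that $h_K$ is orthogonal on the sphere to $y\mapsto Xy\cdot y$.
These functions make up $\cH_2$, so $\pi_2h_K=0$. Normalization preserves this property and the ratio $w_1/w_d$.

Lemma~\ref{lem:basic} gives $\gamma_1\le U_d\le d^2\Delta(K)$. Since $\Delta\le\log d$, Lemma~\ref{lem:sup}
shows first that $\eps\le C$, and then that $\eps^{(d+1)/2}\le C\Delta(K)$.
\end{proof}

\section{Completion of the proofs}

The assertions of optimality are postponed to \S\ref{sec:opt}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Replace $K$ by the balanced image of Lemma~\ref{lem:balance}. Then $\eps\le C\Delta_0^{2/(d+1)}$, which we may
assume is at most $\frac12$. Write $U=U_m$ and $D=\log(w_k(K)/w_m(K))$, so that $U\le d^2D$.

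Balancing gives $E_2=0$, and $0\le\theta_4<1$ by Lemma~\ref{lem:gap} and the hypothesis.
For any $M\ge4$, Lemma~\ref{lem:gap} and Proposition~\ref{prop:low} imply that
\[
\sum_{\nu\ge2}\theta_\nu E_\nu
\le\theta_4\sum_{\nu\le M}E_\nu+CM^{-2}\sum_{\nu>M}E_\nu
\le\theta_4D+\big(C_M\eps+CM^{-2}\big)U.
\]
By \eqref{eq:expansion},
\[\log\frac{\phi_k(K)}{\phi_m(K)}\ge\big(\kappa-CM^{-2}-C_M\eps^{1/2}\big)D.\]
Choose $M$ so that $CM^{-2}\le\eta/2$, and then $\Delta_0$ so that $C_M\eps^{1/2}\le\eta/2$. Then
\begin{equation}\label{eq:balanced}
\log\frac{\phi_k(K)}{\phi_m(K)}\ge(\kappa-\eta)D.
\end{equation}
As $D\ge\Delta_{k,m}(K)\ge0$, this proves \eqref{eq:local}. If $\phi_k(K)=\phi_m(K)$ then $D=0$.
Hence $U=0$, and $\psi=0$ by \eqref{eq:H1}, so the original body is an ellipsoid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deficit}]
Take $m=d$ and $\eta=\frac16$, and recall that $\kappa>\frac23$.
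If $\Delta(K)\le\Delta_0$, then \eqref{eq:balanced} and Lemma~\ref{lem:basic}, applied to the balanced image, give
\[\delta_k(K)\ge\frac12\log\frac{w_k}{w_d}\ge\frac{U_d}{2d^2}\ge\frac1{2d^2}\log\frac{w_1}{w_d}=\frac{\Delta(K)}{2d^2}.\]
Lemma~\ref{lem:flow} removes the restriction on $\Delta(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $e^{\delta_k}\ge1+\delta_k\ge1+c\Delta$, it is enough to prove that
\[\dist_1(K)^2\le C\Delta(K)\qquad\text{and}\qquad\dist_\infty(K)^{(d+1)/2}\le C\Delta(K).\]
Both distances are bounded and affine invariant. We may therefore assume that $\Delta=\Delta(K)$ is small, that $K$ is in the
position of Lemma~\ref{lem:balance}, and that $\eps\le\frac12$.

The inclusions $(1-\eps)B\subset K\subset(1+\eps)B$ give $\dist_\infty(K)\le4\eps\le C\Delta^{2/(d+1)}$.

The radial function of $K$ is at most $h_K$, so $|K\setminus B|\le C\norm{\psi}\le C\Delta^{1/2}$ by \eqref{eq:H1}.
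Moreover $K^\star=e^{-\Delta}B$. Hence
\[|K\symdif K^\star|=2|K\setminus K^\star|\le2|K\setminus B|+2|B\setminus K^\star|\le C\Delta^{1/2},\]
while $|K|\ge2^{-d}\omega_d$.
\end{proof}

\section{Optimality}\label{sec:opt}

Fix $Y\in\cH_4$ with $\norm{Y}=1$. For small $s>0$ let $L_s$ be the balanced body with support function $1+sY$.
For any normalized body with $\norm{\psi}_{C^2}$ small, multilinearity gives
$v_n=1-\binom n2Q_1(\psi,\psi)+O(\norm{\psi}_{C^2}^3)$. Therefore
\begin{equation}\label{eq:smooth}
\log\frac{w_k}{w_m}=\sum_{\nu\ge2}E_\nu+O(\norm{\psi}_{C^2}^3).
\end{equation}
In particular $\delta_k(L_s)\le\Delta(L_s)=O(s^2)$.

\subsection{The constant $\kappa$}

Let $a=\frac{(m-k)\beta_4}{2(d-1)}$. By \eqref{eq:smooth}, \eqref{eq:expansion}, and Lemma~\ref{lem:gap},
\[\log\frac{w_k(L_s)}{w_m(L_s)}=as^2+O(s^3),\qquad
\log\frac{\phi_k(L_s)}{\phi_m(L_s)}=\kappa as^2+O(s^{5/2}).\]
When $\kappa<0$ this is the counterexample of \cite{CLXX}. When $\kappa>0$ it shows that $\kappa$ is optimal,
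once we know that $\Delta_{k,m}(L_s)\ge as^2-O(s^3)$.

To verify this, it suffices to consider images $AL_s$ with $\log(w_k/w_m)\le2as^2$.
After a rotation and a dilation, $A$ is symmetric and positive definite, and $w_1(AL_s)=1$.
Then $A$ is bounded, and $AL_s$ is normalized because it is centrally symmetric. Its support function is
\[h(x)=|Ax|\big(1+sY(Ax/|Ax|)\big).\]
Lemma~\ref{lem:basic} gives $\norm{h-1}=O(s)$. So the quadratic form $|Ax|^2-|x|^2$ has norm $O(s)$ on the sphere,
whence $A=I+O(s)$. It follows that
\[h(x)=1+(A-I)x\cdot x+sY(x)+O(s^2)\qquad\text{in }C^2(S^{d-1}).\]
Thus $\norm{h-1}_{C^2}=O(s)$ and $\pi_4h=sY+O(s^2)$, and \eqref{eq:smooth} gives the required bound.

\subsection{The exponent $2$}

We show that $\dist_1(L_s)\ge cs$. The radial function of $L_s$ is $\rho_s=1+sY+O(s^2)$.
Consider an ellipsoid $E=z+AB$, with $A$ symmetric and positive definite, such that $|E\symdif L_s|\le s$.
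Then $|E\symdif B|=O(s)$, so $\zeta=|z|+\norm{A-I}$ tends to $0$ with $s$. The radial function of $E$ is
\[\rho_E=1+q+O(\zeta^2),\qquad q(x)=z\cdot x+(A-I)x\cdot x.\]
Since $\norm{q}_{L^1}\ge c\zeta$, we must have $\zeta=O(s)$. As $q$ is orthogonal to $Y$,
\[|E\symdif L_s|\ge c\norm{\rho_s-\rho_E}_{L^1}\ge c'\langle\rho_s-\rho_E,Y\rangle=c's+O(s^2).\]
Together with $\delta_k(L_s)=O(s^2)$, this shows that the exponent in \eqref{eq:main1} cannot be lowered.

\subsection{The exponent $(d+1)/2$}

For $0<\tau<\frac12$ let $K^\tau=\{x\in B:x_d\le1-\tau\}$. Then $w_1(K^\tau)\le1$ and
$|B\setminus K^\tau|\le C\tau^{(d+1)/2}$, so $\delta_k(K^\tau)\le C\tau^{(d+1)/2}$ by \eqref{eq:easy}.

Suppose that $AB\subset K^\tau-z\subset(1+\eta)AB$ for a linear map $A$. Comparison of diameters shows that
$A$ has operator norm at most $1$. The flat face $D$ of $K^\tau$ has diameter $2(2\tau-\tau^2)^{1/2}$.
The set $A^{-1}(D-z)$ lies in $(1+\eta)B$, and in a hyperplane at distance at least $1$ from the origin.
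Its diameter is therefore at most $2(2\eta+\eta^2)^{1/2}$. Hence $2\tau-\tau^2\le2\eta+\eta^2$, which forces
$\eta\ge\tau/2$. Thus $\dist_\infty(K^\tau)\ge\tau/2$, and the exponent in \eqref{eq:main2} cannot be lowered.

\end{document}
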